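\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\p}{\psi}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\inter}{\cdot\ldots\cdot}
\newcommand{\winter}{\wedge\dots\wedge}
\newcommand{\jj}{\mathrm{J}}
\newcommand{\pJ}{\mathrm{J}^+}
\newcommand{\tJ}{\widetilde{\mathrm{J}}}
\newcommand{\en}{\mathrm{E}}
\newcommand{\ten}{\widetilde{\mathrm{E}}}
\newcommand{\qq}{\mathrm{Q}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\tMA}{\widetilde{\mathrm{MA}}}
\newcommand{\dT}{\mathrm{d}_{\mathrm{T}}}
\newcommand{\ddc}{\mathrm{dd^c}}
\newcommand{\HBC}{\mathrm{H}_{\mathrm{BC}}}
\DeclareMathOperator{\Pos}{Pos}
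\DeclareMathOperator{\Ent}{Ent}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\newtheorem{rmk}[prop]{Remark}

\title[Sharp estimates for measures of finite energy]{Sharp estimates for measures of finite energy, and Lipschitz continuity of coercivity thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We obtain the best possible exponents in the three main theorems of the synthetic pluripotential theory of Boucksom and Jonsson. Their quasi-metric on measures of finite energy is shown to be equivalent to the square of a complete length metric, and to have H\"older exponent exactly $1/(n+1)$. Using a Poincar\'e inequality whose constant only involves the energy, we then prove that the energy of a measure is a $C^{1,1}$ function of the polarization, and that the coercivity threshold of the free energy is locally Lipschitz, in both the K\"ahler and the non-Archimedean case.
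\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%
%
\section*{Introduction}

The variational study of canonical K\"ahler metrics, like the non-Archimedean approach to K-stability, rests on a few estimates for Monge--Amp\`ere integrals~\cite{BBGZ,BBEGZ,trivval}. Following B{\l}ocki~\cite{Blo}, they are proved by iterating the Cauchy--Schwarz inequality. Each step halves the exponent, and the outcome in dimension $n$ is H\"older continuity with exponent $2^{-n}$. This is still the exponent used in recent work on the Yau--Tian--Donaldson correspondence, see~\cite[\S4]{DZ} and~\cite[Lemma~3.1]{Sha}.

In~\cite{BJ}, Boucksom and Jonsson developed these estimates in an axiomatic framework. They proved that measures of finite energy form a complete quasi-metric space, that the energy of a measure has H\"older continuous derivatives with respect to the polarization, and that the coercivity threshold of the free energy is continuous. The aim of this article is to strengthen all three results. Specifically, we
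\begin{itemize}
\item identify the quasi-metric, up to explicit constants, with the square of a length metric, and find its exact H\"older exponents;
\item show that the derivatives of the energy are Lipschitz continuous, both in the measure and in the polarization;
\item deduce that the coercivity threshold is locally Lipschitz, with a purely cohomological bound, and observe that it need not be differentiable.
\end{itemize}

\subsection*{The setting}
We use the formalism of~\cite{BJ}, which is reviewed in~\S\ref{sec:setup}. It consists of a compact space $X$, a space $\cD$ of test functions, an ordered space $\cZ$ of closed $(1,1)$-forms, an operator $\ddc\colon\cD\to\cZ$, and a wedge product that turns $n$ forms into a measure. The basic examples are compact K\"ahler spaces and projective Berkovich spaces of dimension $n$. By a \emph{polarization} we mean a form $\om\ge0$ whose class lies in the positive cone $\Pos(X)\subset\HBC(X)=\cZ/\ddc\cD$. The notation $x\lesssim y$ stands for $x\le C_ny$, with $C_n$ depending on $n$ alone.

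A polarization determines the convex set $\cD_\om$ of test functions $\f$ with $\om_\f:=\om+\ddc\f\ge0$, and the Monge--Amp\`ere operator $\MA_\om(\f)=V_\om^{-1}\om_\f^n$, where $V_\om=\int\om^n$. The latter has a concave primitive $\en_\om$, from which one builds the \emph{Dirichlet functional} and the \emph{energy} of a probability measure,
$$
\jj_\om(\f,\p)=\en_\om(\f)-\en_\om(\p)+\int(\p-\f)\,\MA_\om(\f),\qquad\jj_\om(\mu)=\sup_{\f\in\cD_\om}\Big\{\en_\om(\f)-\int\f\,\mu\Big\}.
$$

\subsection*{The metric structure of measures of finite energy}
Under a hypothesis called the \emph{orthogonality property}, \cite[Theorem~A]{BJ} endows $\cM^1_\om=\{\jj_\om<\infty\}$ with a complete quasi-metric $\delta_\om$ such that $\delta_\om(\MA_\om(\f),\MA_\om(\p))=\jj_\om(\f,\p)$. We compare it with the Hessian of $-\en_\om$, which is the quadratic form
$$
\qq_\f(f):=-nV_\om^{-1}\int f\,\ddc f\wedge\om_\f^{n-1}.
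$$
We regard $\qq$ as a Riemannian metric on $\cD_\om$, and write $\DD_\om$ for its length distance.

\begin{thmA} Let $\om$ be a polarization with the orthogonality property.
\begin{itemize}
\item[(i)] The distance $\DD_\om$ induces, through the Monge--Amp\`ere operator, a complete length metric on $\cM^1_\om$, and
$$
\frac1{n+1}\DD_\om^2\le\delta_\om\le\frac{n+1}4\DD_\om^2.
$$
\item[(ii)] For all measures $\mu,\mu',\nu,\nu'$ of energy at most $R$ we have
$$
|\delta_\om(\mu,\nu)-\delta_\om(\mu',\nu')|\lesssim\delta_\om(\mu,\mu')^{\frac12}R^{\frac12}+\delta_\om(\nu,\nu')^{\frac1{n+1}}R^{\frac n{n+1}}.
$$
\item[(iii)] For any K\"ahler class on any compact K\"ahler manifold, neither exponent in (ii) can be increased, and no power $\delta_\om^\gamma$ with $\gamma>1/2$ is bi-Lipschitz equivalent to a metric.
\end{itemize}
\end{thmA}

It is noted in~\cite{BJ} that some unspecified power of $\delta_\om$ is equivalent to a metric, and (ii) is proved there with exponent $2^{-n}$. On a K\"ahler manifold, $\qq$ is Calabi's \emph{Dirichlet metric}, studied in~\cite{CZ}. Part (i) thus identifies the completion of the space of K\"ahler metrics for this Riemannian structure with $\cM^1_\om$, in the spirit of Darvas' results on the Mabuchi geometry~\cite{Dar}. The exponent $1/(n+1)$ is familiar from the energy inequality of Cegrell and Persson in the local theory~\cite{CP}, which concerns psh functions as opposed to their differences.

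The orthogonality property is known for compact K\"ahler manifolds and for projective Berkovich spaces, and is conjectured in~\cite[Example~2.17]{BJ} for all compact K\"ahler spaces. We give a short proof of this in Appendix~\ref{sec:app}, so that Theorem~A applies to these spaces too.

Part (i) comes from an elementary differential inequality. Part (ii) is derived from a \emph{dilation inequality} (Theorem~\ref{thm:dil}): the Dirichlet functional has a natural extension to arbitrary test functions, and a dilation of ratio $\la\ge1$ centered at a point of $\cD_\om$ multiplies this extension by at most $\la^{n+1}$.

\subsection*{Twisted energy and coercivity thresholds}
We now let $\om$ vary. As in~\cite{BJ}, we assume that all polarizations have the orthogonality property, and that the \emph{submean value property} holds, which means that $T_\om:=\sup_{\f\in\cD_\om}\{\sup\f-\int\f\,\MA_\om(0)\}$ is finite. By~\cite[Theorem~B]{BJ}, the space $\cM^1=\cM^1_\om$ does not depend on $\om$, and the \emph{twisted energy}
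$$
\jj_\om^\theta(\mu)=\frac d{dt}\Big|_{t=0}\jj_{\om+t\theta}(\mu)
$$
exists for all $\theta\in\cZ$. It is shown in~\cite[\S4]{BJ} to be H\"older continuous in $\mu$ and $\om$, with exponent $2^{-n}$.

Our next result uses one more axiom, the \emph{Markov property} of Definition~\ref{defi:Markov}. We check that it holds on every compact K\"ahler space and every projective Berkovich space; we do not know whether it can be dispensed with in the abstract setting. Set $\pJ_\om:=\jj_\om+T_\om$, let $\|\theta\|_\om$ be the least $C$ with $\pm\theta\le C\om$, and let $\dT(\om,\om')$ be the least $\e$ with $e^{-\e}\om\le\om'\le e^\e\om$.

\begin{thmB} Assume the orthogonality, submean value and Markov properties; for instance, let $X$ be an irreducible compact K\"ahler space or an irreducible projective Berkovich space. Let $\om,\om'$ be polarizations with $\dT(\om,\om')\le1$, and suppose $\|\theta\|_\om<\infty$. For all $\mu,\nu\in\cM^1$ we then have
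\begin{itemize}
\item[(i)] $|\jj_\om^\theta(\mu)-\jj_\om^\theta(\nu)|\lesssim\|\theta\|_\om\max\{\pJ_\om(\mu),\pJ_\om(\nu)\}^{1/2}\,\DD_\om(\mu,\nu)$;
\item[(ii)] $|\jj_\om^\theta(\mu)-\jj_{\om'}^\theta(\mu)|\lesssim\|\theta\|_\om\,\pJ_\om(\mu)\,\dT(\om,\om')$;
\item[(iii)] $|\jj_{\om+\theta}(\mu)-\jj_\om(\mu)-\jj_\om^\theta(\mu)|\lesssim\|\theta\|_\om^2\,\pJ_\om(\mu)$ if $\|\theta\|_\om\le1/2$.
\end{itemize}
\end{thmB}

Let now $X$ be a compact connected K\"ahler manifold, or a smooth irreducible projective Berkovich space over a non-Archimedean field of characteristic $0$. A smooth (resp.\ PL) metric $\rho$ on $K_X$, with curvature $\theta_\rho$, gives rise to an entropy functional $\Ent_\rho$. Up to a constant, the \emph{free energy} is $\Ent_\rho+\jj_\om^{\theta_\rho}$, and composing it with $\MA_\om$ yields the Mabuchi K-energy~\cite[\S5.2]{BJ}. Its \emph{coercivity threshold}
$$
\sigma(X,\alpha):=\sup\{s\in\R\mid\Ent_\rho+\jj_\om^{\theta_\rho}-s\,\jj_\om\text{ is bounded below on }\cM^1\}
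$$
is a continuous function\footnote{If the threshold is infinite for one class, then it is constant~\cite[\S5.1]{BJ}. We disregard this trivial case.} of $\alpha=[\om]\in\Pos(X)$, by~\cite[Theorem~C]{BJ}. For $\beta\in\HBC(X)$, put $\|\beta\|_\alpha:=\inf\{C>0\mid C\alpha\pm\beta\in\Pos(X)\}$.

\begin{thmC} For $X$ as above, $\sigma(X,\cdot)$ is locally Lipschitz on $\Pos(X)$. More precisely, there is $c_n>0$ depending only on $n$ such that
$$
|\sigma(X,\alpha')-\sigma(X,\alpha)|\lesssim\big(|\sigma(X,\alpha)|+\|K_X\|_\alpha\big)\,\|\alpha'-\alpha\|_\alpha
$$
whenever $\alpha\in\Pos(X)$ and $\|\alpha'-\alpha\|_\alpha\le c_n$. The threshold is in general not differentiable.
\end{thmC}

The same conclusion holds for the twisted thresholds of an arbitrary functional on $\cM^1$, see Theorem~\ref{thm:thresh}. To our knowledge, the best modulus of continuity available before was the H\"older one that follows from~\cite[Lemma~5.6]{BJ}, and from~\cite{nakstab2} in the trivially valued case. When $K_X$ is trivial, the threshold is the $\delta$-invariant, whose continuity is due to Zhang~\cite{Zha21}, and a Lipschitz bound can already be read off from~\cite[\S4]{BJ}. The difficulty in general is that the twisted term is itself a derivative in $\om$, so that a second order estimate is needed.

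In the K\"ahler case, Theorem~C gives an effective form of the LeBrun--Simanca openness theorem~\cite{LS} (Corollary~\ref{cor:LS}). By the work of Trusiani~\cite{Tru}, it also applies to the uniform K-stability threshold (Remark~\ref{rmk:K}).

\subsection*{A uniform Poincar\'e inequality}
Theorems~B and~C are deduced from the following estimate.

\begin{thmD} Under the hypotheses of Theorem~B, all $\f\in\cD_\om$ and $f\in\cD$ satisfy
$$
\inf_{c\in\R}\int|f-c|\,\MA_\om(\f)\lesssim\pJ_\om(\MA_\om(\f))^{1/2}\,\qq_\f(f)^{1/2}.
$$
\end{thmD}

On a K\"ahler manifold, this is an $L^1$--$L^2$ Poincar\'e inequality for the metric $\om_\f$. Stronger inequalities, of Sobolev type, are known under entropy-type bounds on the volume form~\cite{GPS,GPSS,GT}. Such bounds are not available here, and what matters for us is the exact dependence on the energy. We borrow from these works the idea of studying a linear problem by means of an auxiliary Monge--Amp\`ere equation. Theorem~D also gives an $L^1$ stability estimate with exponent $1/2$ (Corollary~\ref{cor:L1}). This is parallel to what happened in optimal transport, where the exponents that Berman~\cite{Ber} drew from B{\l}ocki's inequality were later made independent of the dimension, by a different method~\cite{DM}.

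To prove Theorem~D, we take an approximate potential $\tau$ for a measure that is at least twice $\MA_\om(\f)$ on $\{f>c\}$, and dilate $\f$ away from $\tau$ by a fixed ratio. The equilibrium measure of the dilated function puts almost no mass on $\{f>c\}$. On the other hand, the dilation inequality bounds its distance to $\MA_\om(\f)$ in the norm dual to $\qq_\f$.

\subsection*{Structure of the paper}
\begin{itemize}
\item Section~\ref{sec:setup} reviews the formalism and states the results of~\cite{BJ} that we use.
\item Section~\ref{sec:metric} constructs the Dirichlet metric and proves Theorem~A~(i).
\item Section~\ref{sec:dil} establishes the dilation inequality and completes the proof of Theorem~A.
\item Section~\ref{sec:Poinc} discusses the Markov property and proves Theorem~D.
\item Section~\ref{sec:twisted} contains the proofs of Theorems~B and~C.
\item Appendix~\ref{sec:app} proves the orthogonality property for compact K\"ahler spaces.
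\end{itemize}

%
%
\section{The synthetic formalism}\label{sec:setup}
This section fixes notation and collects the facts we need. All of them come from~\cite{BJ}, whose arXiv numbering we follow.

\subsection{Notation and terminology}
We write $x\approx y$ if $x\lesssim y$ and $y\lesssim x$. Let $X$ be a compact Hausdorff space, and $\cM$ the weakly compact set of Radon probability measures on $X$. We are given:
\begin{itemize}
\item a dense subspace $\cD\subset C^0(X)$ that contains the constants;
\item a partially ordered real vector space $\cZ$, whose cone $\cZ_+=\{\theta\ge0\}$ spans $\cZ$ and meets each finite dimensional subspace in a closed set;
\item a linear map $\ddc\colon\cD\to\cZ$ that kills the constants;
\item a nonzero symmetric $n$-linear map $(\theta_1,\dots,\theta_n)\mapsto\theta_1\winter\theta_n$ from $\cZ^n$ to signed Radon measures, with positive values on $\cZ_+^n$. Here $n\ge1$.
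\end{itemize}
Let us call \emph{positive $(n-1)$-form} a finite formal combination $\Theta$, with nonnegative coefficients, of products of $n-1$ elements of $\cZ_+$. The last axiom is that
$$
\langle f,g\rangle_\Theta:=-\int f\,\ddc g\wedge\Theta
$$
is a symmetric, positive semidefinite bilinear form on $\cD$ for each such $\Theta$. We denote the corresponding seminorm by $|f|_\Theta$.

For a compact K\"ahler space, $\cD$ consists of the smooth functions, and $\cZ$ of the smooth $(1,1)$-forms that are locally $\ddc$-exact. For a projective Berkovich space, $\cD$ is spanned by the PL functions, which are attached to vertical Cartier divisors on models, and $\cZ$ consists of relative numerical classes on models, ordered by nefness. If the ground field is trivially valued, `model' means `test configuration'.

The cone $\Pos(X)$ is the set of $\alpha\in\HBC(X)$ such that, for each $\beta\in\HBC(X)$, the class $\alpha+t\beta$ has a representative in $\cZ_+$ for $|t|$ small. Local properties of functions on $\HBC(X)$ are understood on finite dimensional subspaces. For a polarization $\om$ we have $V_\om>0$, and we put $\cZ_\om:=\{\theta\mid\|\theta\|_\om<\infty\}$ and $\mu_\om:=\MA_\om(0)$. By~\cite[Proposition~1.12]{BJ},
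\begin{equation}\label{equ:bounded}
\text{for each $\theta\in\cZ$ there is $\rho\in\cD_\om$ such that $\theta\in\cZ_{\om_\rho}$.}
\end{equation}
When a single polarization is involved, we drop it from $V_\om,\en_\om,\MA_\om,\jj_\om,\delta_\om$, and so on.

\subsection{The Dirichlet functional}
The \emph{energy pairing} is the symmetric $(n+1)$-linear form on $\cZ\times\cD$ determined by $(\theta_0,0)\inter(\theta_n,0)=0$ and
$$
(0,f)\cdot(\theta_1,\f_1)\inter(\theta_n,\f_n)=\int f\,(\theta_1+\ddc\f_1)\winter(\theta_n+\ddc\f_n).
$$
The functional $\en(\f):=(\om,\f)^{n+1}/((n+1)V)$ is nondecreasing and concave on $\cD_\om$, with differential $\MA(\f)$ and Hessian $-\qq_\f$. We write $\qq_{\om,\f}$ if $\om$ has to be specified.

Let $\f,\p\in\cD_\om$ and $u:=\p-\f$. Taylor's formula gives
\begin{equation}\label{equ:Taylor}
\jj(\f,\p)=\int_0^1(1-t)\,\qq_{\f+tu}(u)\,dt=V^{-1}\sum_{j=0}^{n-1}\frac{j+1}{n+1}\,|u|^2_{\om_\f^j\wedge\om_\p^{n-1-j}}.
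\end{equation}
The positive $(n-1)$-form $\Theta(\f,\p):=V^{-1}\sum_{j=0}^{n-1}\om_\f^j\wedge\om_\p^{n-1-j}$ satisfies
\begin{equation}\label{equ:MAdiff}
\int f\,(\MA(\p)-\MA(\f))=\langle f,\f-\p\rangle_{\Theta(\f,\p)}\quad\text{for }f\in\cD.
\end{equation}
From~\eqref{equ:Taylor} we read off
\begin{gather}
\qq_\f(u)\le(n+1)\,\jj(\f,\p),\label{equ:QJ}\\
\int_0^1\qq_{\f+tu}(u)\,dt=\jj(\f,\p)+\jj(\p,\f)=|u|^2_{\Theta(\f,\p)}\le(n+1)\,\jj(\f,\p).\label{equ:IJ}
\end{gather}
In particular, $\jj(\f,\p)\approx\jj(\p,\f)$. The function $\jj(\f):=\jj(0,\f)=\int\f\,\mu_\om-\en(\f)$ is convex on $\cD_\om$. By~\cite[Theorems~1.33 and~A.3]{BJ}, for $\f,\p,\tau,\tau'\in\cD_\om$ and $t\in[0,1]$ we have
\begin{gather}
\jj(\f,\p)\lesssim\jj(\f,\tau)+\jj(\tau,\p),\qquad\jj(t\f)\lesssim t^2\jj(\f),\label{equ:qtri}\\
|\f-\p|^2_{\Theta(\tau,\tau')}\lesssim\max\{\jj(\f),\jj(\p),\jj(\tau),\jj(\tau')\}.\label{equ:crude}
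\end{gather}

\subsection{Orthogonality and measures of finite energy}
The \emph{strong topology} of $\cM^1_\om$ is generated by the weak topology and the function $\jj$. For $\mu\in\cM^1_\om$ and $\p\in\cD_\om$, set
$$
\jj(\mu,\p):=\jj(\mu)+\int\p\,\mu-\en(\p)\ge0.
$$
Then $\jj(\MA(\f),\p)=\jj(\f,\p)$, and hence $\jj(\MA(\f))\approx\jj(\f)$. A sequence $(\tau_i)$ in $\cD_\om$ is \emph{maximizing} for $\mu$ if $\jj(\mu,\tau_i)\to0$. Such sequences exist by definition of $\jj(\mu)$.

For $f\in\cD$, let $\cD_{\om,<f}:=\{\f\in\cD_\om\mid\f<f\}$, ordered pointwise, and
$$
\ten(f):=\sup\{\en(\f)\mid\f\in\cD_{\om,<f}\}.
$$
The functional $\ten$ is concave and nondecreasing, and agrees with $\en$ on $\cD_\om$. It clearly satisfies
\begin{equation}\label{equ:Leg}
\ten(f)\le\jj(\mu)+\int f\,\mu\quad\text{for all }\mu\in\cM^1_\om.
\end{equation}
One says that $\om$ has the \emph{orthogonality property} if, for each $f\in\cD$, the set $\cD_{\om,<f}$ is directed and
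\begin{equation}\label{equ:ortho}
\lim_{\f\in\cD_{\om,<f}}\int(f-\f)\,\MA(\f)=0.
\end{equation}
This only depends on $[\om]$, and holds on every projective Berkovich space~\cite[\S2.4]{BJ}.

\begin{thm}[{\cite[Proposition~2.19, Theorems~2.23, 2.24, 2.26]{BJ}}]\label{thm:BJ1} Let $\om$ have the orthogonality property.
\begin{itemize}
\item[(i)] For each $g\in\cD$ there is $C_g$ such that $|\ten(\f+tg)-\en(\f)-t\int g\,\MA(\f)|\le C_gt^2$ for all $\f\in\cD_\om$ and $t\in\R$.
\item[(ii)] If $(\tau_i)$ is maximizing for $\mu\in\cM^1_\om$, then $\MA(\tau_i)\to\mu$ strongly.
\item[(iii)] There is a strongly continuous function $\delta\ge0$ on $\cM^1_\om\times\cM^1_\om$ such that $\delta(\mu,\MA(\p))=\jj(\mu,\p)$. It vanishes exactly on the diagonal, and satisfies $\delta(\mu,\nu)\approx\delta(\nu,\mu)$ and $\delta(\mu,\nu)\lesssim\delta(\mu,\mu')+\delta(\mu',\nu)$.
\item[(iv)] The quasi-metric space $(\cM^1_\om,\delta)$ is complete, depends only on $[\om]$, and carries the strong topology.
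\end{itemize}
\end{thm}

\subsection{The twisted energy}
The submean value property $T_\om<\infty$ does not depend on $\om$, and holds for irreducible compact K\"ahler spaces and irreducible projective Berkovich spaces~\cite[Proposition~1.23, Theorem~1.26]{BJ}. We use the notation $\pJ_\om=\jj_\om+T_\om$ for both functions and measures, and set $\nabla_\theta\en_\om(\f):=\frac d{dt}\big|_{t=0}\en_{\om+t\theta}(\f)$.

\begin{thm}[{\cite[Theorem~3.1, Corollary~3.5, \S4.1, Lemma~4.7, Theorem~4.8]{BJ}}]\label{thm:BJ2} Assume the submean value property, and the orthogonality property for all polarizations.
\begin{itemize}
\item[(i)] The topological space $\cM^1=\cM^1_\om$ does not depend on $\om$, and $\pJ_{\om'}\approx\pJ_\om$ on $\cM^1$ if $\dT(\om,\om')\le2$.
\item[(ii)] For $\theta\in\cZ$ there is a continuous function $\jj_\om^\theta\colon\cM^1\to\R$, linear in $\theta$, such that $\jj_\om^\theta(\MA_\om(\f))=\nabla_\theta\en_\om(\f)$. If $\theta\in\cZ_\om$, then
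$$
\jj_\om^\theta(\mu)=\frac d{dt}\Big|_{t=0}\jj_{\om+t\theta}(\mu)\quad\text{and}\quad|\jj_\om^\theta(\mu)|\lesssim\|\theta\|_\om\,\pJ_\om(\mu).
$$
\item[(iii)] Suppose $\om\le\om'\le e^\e\om$ with $0\le\e\le2$. For $\f\in\cD_\om$ and $\theta\in\cZ_\om$ we have
$$
\pJ_{\om'}(\f)\lesssim\pJ_\om(\f)\quad\text{and}\quad|\nabla_\theta\en_\om(\f)-\nabla_\theta\en_{\om'}(\f)|\lesssim\e\,\|\theta\|_\om\,\pJ_\om(\f).
$$
\end{itemize}
\end{thm}

%
%
\section{The Dirichlet metric}\label{sec:metric}
Here we fix a polarization $\om$, and compare the Dirichlet functional with the length distance of $\qq$. The orthogonality property only enters when passing from potentials to measures.

\subsection{The distance between potentials}

\begin{defi} The \emph{Dirichlet distance} between $\f,\p\in\cD_\om$ is
$$
\DD(\f,\p):=\inf\int_0^1\qq_{\f_t}(\dot\f_t)^{1/2}\,dt,
$$
where $(\f_t)_{0\le t\le1}$ runs over the piecewise affine paths in $\cD_\om$ from $\f$ to $\p$.
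\end{defi}

This is a pseudo-metric. For two K\"ahler potentials on a compact K\"ahler manifold, smooth paths of K\"ahler potentials give the same infimum. Indeed, a smooth path can be approximated by polygonal ones, and the vertices of a polygonal path can be perturbed into K\"ahler potentials.

\begin{prop}\label{prop:DJ} For all $\f,\p,\tau\in\cD_\om$ we have
\begin{gather}
\big|\jj(\f,\tau)^{1/2}-\jj(\p,\tau)^{1/2}\big|\le\frac{\sqrt{n+1}}2\,\DD(\f,\p),\label{equ:sqrt}\\
\frac1{n+1}\DD(\f,\p)^2\le\jj(\f,\p)\le\frac{n+1}4\DD(\f,\p)^2.\label{equ:DJ}
\end{gather}
\end{prop}
\begin{proof} Let $(\f_t)$ be a piecewise affine path from $\f$ to $\p$, and set
$$
\Phi(t):=\jj(\f_t,\tau)=\en(\f_t)-\en(\tau)+\int(\tau-\f_t)\,\MA(\f_t).
$$
When we differentiate, the two terms $\pm\int\dot\f_t\,\MA(\f_t)$ cancel, leaving
\begin{equation}\label{equ:Phi}
\Phi'(t)=nV^{-1}\int(\tau-\f_t)\,\ddc\dot\f_t\wedge\om_{\f_t}^{n-1}.
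\end{equation}
By Cauchy--Schwarz and~\eqref{equ:QJ},
$$
\Phi'(t)^2\le\qq_{\f_t}(\tau-\f_t)\,\qq_{\f_t}(\dot\f_t)\le(n+1)\,\Phi(t)\,\qq_{\f_t}(\dot\f_t).
$$
Integrating the derivative of $(\Phi+\e)^{1/2}$ and letting $\e\to0$ gives~\eqref{equ:sqrt}. The case $\tau=\p$ is the second inequality in~\eqref{equ:DJ}. For the first one, note that the squared length of the segment $[\f,\p]$ is at most $(n+1)\jj(\f,\p)$, by~\eqref{equ:IJ}.
\end{proof}

\subsection{Extension to measures}

\begin{thm}\label{thm:metric} If $\om$ has the orthogonality property, there is a unique strongly continuous metric $\DD$ on $\cM^1_\om$ with $\DD(\MA(\f),\MA(\p))=\DD(\f,\p)$. It is a complete length metric that defines the strong topology. Moreover, $\frac1{n+1}\DD^2\le\delta\le\frac{n+1}4\DD^2$, and
\begin{equation}\label{equ:sqrtmes}
\big|\delta(\mu,\nu)^{1/2}-\delta(\mu',\nu)^{1/2}\big|\le\frac{\sqrt{n+1}}2\,\DD(\mu,\mu').
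\end{equation}
\end{thm}
\begin{proof} By~\eqref{equ:DJ} and Theorem~\ref{thm:BJ1}~(iii), $\DD(\f,\p)=0$ iff $\MA(\f)=\MA(\p)$. Thus $\DD$ descends to a metric on $\MA(\cD_\om)$. This is a length metric, because the metric length of a piecewise affine path is at most its Riemannian length.

By Theorem~\ref{thm:BJ1}~(ii), any $\mu,\nu\in\cM^1_\om$ are strong limits of sequences $\MA(\f_i)$, $\MA(\p_i)$. These are Cauchy for $\delta$, hence for $\DD$. The limit $\DD(\mu,\nu):=\lim_i\DD(\f_i,\p_i)$ therefore exists and is independent of the sequences. Since $\delta$ is continuous, \eqref{equ:sqrt} and~\eqref{equ:DJ} pass to the limit. By Theorem~\ref{thm:BJ1}~(iv), $\DD$ is then a complete metric defining the strong topology. Finally, $(\cM^1_\om,\DD)$ is the completion of a length space, and hence a length space.
\end{proof}

\begin{rmk}\label{rmk:half} Suppose that $\cM^1_\om$ is not a point, and pick $\p\in\cD_\om$ with $\jj(\p)>0$. By~\eqref{equ:Taylor}, the measures $\mu_t:=\MA(t\p)$ satisfy $\delta(\mu_s,\mu_t)\le C|s-t|^2$ for $s,t\in[0,1]$. If $\delta^\gamma$ is bi-Lipschitz equivalent to a metric, cutting $[0,1]$ into $N$ equal parts yields $\jj(\p)^\gamma\le C'N^{1-2\gamma}$ for all $N$, so that $\gamma\le1/2$. Similarly, $t\mapsto\delta(\mu_t,\mu_\om)$ is not constant, and hence is not H\"older continuous of any exponent $>1$. The exponent $1/2$ in Theorem~A~(ii) thus cannot be increased.
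\end{rmk}

%
%
\section{A dilation inequality and sharp H\"older estimates}\label{sec:dil}
In this section, $\om$ is a polarization with the orthogonality property. We extend the Dirichlet functional to all test functions, study its behavior under dilations, and finish the proof of Theorem~A.

\subsection{Equilibrium measures}
We begin with the synthetic form of the differentiability theorem of Berman and Boucksom~\cite{BB}.

\begin{lem}\label{lem:eq} For each $f\in\cD$, the net $(\MA(\f))_{\f\in\cD_{\om,<f}}$ converges weakly to a measure $\tMA(f)\in\cM$, which equals $\MA(f)$ if $f\in\cD_\om$. The functional $\ten$ is of class $C^1$ on each finite dimensional subspace of $\cD$, with differential $\tMA(f)$ at $f$.
\end{lem}
\begin{proof} Let $\nu\in\cM$ be a cluster point of the net, and pick $g\in\cD$. For $\f\in\cD_{\om,<f}$ and $t\in\R$, Theorem~\ref{thm:BJ1}~(i) gives
$$
\ten(f+tg)\ge\ten(\f+tg)\ge\en(\f)+t\int g\,\MA(\f)-C_gt^2.
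$$
Hence $\ten(f+tg)\ge\ten(f)+t\int g\,\nu-C_gt^2$. The left-hand side being concave in $t$, it is differentiable at $t=0$, with derivative $\int g\,\nu$. As $\cD$ is dense in $C^0(X)$, this determines $\nu$, so the net converges. If $f\in\cD_\om$, the derivative is also $\int g\,\MA(f)$, by Theorem~\ref{thm:BJ1}~(i). Lastly, a concave function on a finite dimensional space that has partial derivatives everywhere is of class $C^1$.
\end{proof}

\begin{defi} For $f,g\in\cD$ we set
$$
\tJ(f,g):=\ten(f)-\ten(g)+\int(g-f)\,\tMA(f).
$$
\end{defi}
This is a nonnegative convex function of $g$ that vanishes at $g=f$, and $\tJ=\jj$ on $\cD_\om\times\cD_\om$. Expanding the definition, we find
$$
\int g\,\big(\tMA(f)-\tMA(f')\big)=\tJ(f,f+g)+\tJ(f',f)-\tJ(f',f+g),
$$
and therefore
\begin{equation}\label{equ:three}
\int g\,\big(\tMA(f)-\tMA(f')\big)\le\tJ(f,f+g)+\tJ(f',f).
\end{equation}

\subsection{The dilation inequality}

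\begin{thm}\label{thm:dil} Pick $\tau\in\cD_\om$ and $\la\ge1$, and write $f_\la:=\tau+\la(f-\tau)$ for $f\in\cD$. Then $f\mapsto\ten(f)-\la^{-n-1}\ten(f_\la)$ is concave on $\cD$. Equivalently,
\begin{equation}\label{equ:dil}
\tJ(f_\la,g_\la)\le\la^{n+1}\,\tJ(f,g)\quad\text{for all }f,g\in\cD.
\end{equation}
\end{thm}

When $f=\tau=0$ and $g_\la\in\cD_\om$, this reduces to the classical inequality $\jj(t\p)\ge t^{n+1}\jj(\p)$ for $0\le t\le1$, see~\cite{Ding}. The proof consists in differentiating $\ten$ in a `nef direction', as is done for the volume of a divisor in~\cite{BFJ}. The next lemma is the counterpart of the concavity of positive intersection products.

\begin{lem}\label{lem:conc} For each $\tau\in\cD_\om$, the function $A(f):=(n+1)\ten(f)-\int(f-\tau)\,\tMA(f)$ is concave on $\cD$.
\end{lem}
\begin{proof} For $\f\in\cD_\om$ we have
$$
VA(\f)=(\om,\f)^{n+1}-(0,\f-\tau)\cdot(\om,\f)^n=(\om,\tau)\cdot(\om,\f)^n.
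$$
The first derivative of the right-hand side in a direction $g$ is $n\int g\,\om_\tau\wedge\om_\f^{n-1}$. The second derivative is $-n(n-1)|g|^2_{\om_\tau\wedge\om_\f^{n-2}}$, or zero if $n=1$. Hence $A$ is nondecreasing and concave on $\cD_\om$.

Now let $f\in\cD$. For $\f\in\cD_{\om,<f}$, write
$$
A(\f)=(n+1)\en(\f)-\int(f-\tau)\,\MA(\f)+\int(f-\f)\,\MA(\f).
$$
By Lemma~\ref{lem:eq} and~\eqref{equ:ortho}, this converges to $A(f)$ along $\cD_{\om,<f}$. By monotonicity, $A(f)=\sup\{A(\f)\mid\f\in\cD_{\om,<f}\}$. The set of pairs $(\f,f)\in\cD_\om\times\cD$ with $\f<f$ is convex, so $A$ is concave on $\cD$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dil}] By Lemma~\ref{lem:eq}, the function $r\mapsto r^{-n-1}\ten(f_r)$ is $C^1$, with derivative $-r^{-n-2}A(f_r)$. Thus
$$
H(f):=\ten(f)-\la^{-n-1}\ten(f_\la)=\int_1^\la A(f_r)\,r^{-n-2}\,dr.
$$
Since $f\mapsto f_r$ is affine, $H$ is concave by Lemma~\ref{lem:conc}. It remains to observe that
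$$
H(f)-H(g)+dH_f(g-f)=\tJ(f,g)-\la^{-n-1}\tJ(f_\la,g_\la).\qedhere
$$
\end{proof}

\subsection{H\"older estimates}

\begin{thm}\label{thm:hold} Let $\f,\p\in\cD_\om$, $\mu,\nu\in\cM^1_\om$ and $R>0$.
\begin{itemize}
\item[(i)] If $\jj(\nu,\f)\le nR$ and $\jj(\f,\p)\le R$, then
$$
\int(\p-\f)\,(\MA(\f)-\nu)\le(n+1)\,\jj(\f,\p)^{\frac1{n+1}}R^{\frac n{n+1}}.
$$
\item[(ii)] If $\jj(\f),\jj(\p),\jj(\mu),\jj(\nu)\le R$, then
$$
\Big|\int(\f-\p)\,(\mu-\nu)\Big|\lesssim\jj(\f,\p)^{\frac1{n+1}}R^{\frac n{n+1}}.
$$
\end{itemize}
\end{thm}
\begin{proof} Set $u:=\p-\f$ and pick $\la\ge1$. We apply~\eqref{equ:Leg} to $\f+\la u$, and then~\eqref{equ:dil} with $\tau=f=\f$ and $g=\p$. This gives
$$
\la\int u\,(\MA(\f)-\nu)\le\jj(\nu,\f)+\tJ(\f,\f+\la u)\le nR+\la^{n+1}\jj(\f,\p).
$$
We get (i) by choosing $\la^{n+1}=R/\jj(\f,\p)$, or by letting $\la\to\infty$ if $\jj(\f,\p)=0$.

Next, \eqref{equ:MAdiff} yields
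$$
\int u\,(\mu-\nu)=\int(\p-\f)\,(\MA(\f)-\nu)+\int(\f-\p)\,(\MA(\p)-\mu)-|u|^2_{\Theta(\f,\p)}.
$$
In the situation of (ii), the quantities $\jj(\nu,\f)$, $\jj(\mu,\p)$ and $\jj(\f,\p)\approx\jj(\p,\f)$ are all $\lesssim R$, by the quasi-triangle inequality. We may thus bound both integrals on the right using (i). Exchanging $\mu$ and $\nu$ gives the bound for the absolute value.
\end{proof}

\begin{proof}[Proof of Theorem~A~(i) and (ii)] Part (i) is contained in Theorem~\ref{thm:metric}. In (ii), all values of $\delta$ involved are $\lesssim R$, so~\eqref{equ:sqrtmes} implies
$$
|\delta(\mu,\nu')-\delta(\mu',\nu')|\lesssim\delta(\mu,\mu')^{1/2}R^{1/2}.
$$
It remains to estimate $\delta(\mu,\nu)-\delta(\mu,\nu')$. By density and continuity, we may assume $\nu=\MA(\p)$ and $\nu'=\MA(\f)$, with $\jj(\f),\jj(\p)\lesssim R$. Then
\begin{equation}\label{equ:second}
\delta(\mu,\nu)-\delta(\mu,\nu')=\jj(\mu,\p)-\jj(\mu,\f)=\jj(\f,\p)+\int(\p-\f)\,(\mu-\nu').
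\end{equation}
As $\jj(\f,\p)\approx\delta(\nu,\nu')\lesssim R$, we conclude by Theorem~\ref{thm:hold}~(ii).
\end{proof}

\subsection{Sharpness}
The following construction is an analytic version of the deformation to the normal cone of a point. Together with Remark~\ref{rmk:half}, it proves Theorem~A~(iii).

\begin{exam}\label{exam:sharp} Let $(X,\om_0)$ be a compact K\"ahler manifold. Take coordinates $z$ centered at a point $p$, and a local potential $q$ for $\om_0$ such that $q(p)=0$ and $q\ge c|z|^2$, with $c>0$. Choose $\eta>0$ so small that $K:=\{q\le2\eta\}$ is compact in the chart. Let $\chi\colon\R\to\R$ be smooth, convex and nondecreasing, constant on $(-\infty,\eta/2]$, and equal to the identity on $[\eta,\infty)$. Replacing $\om_0$ with $\ddc\chi(q)$ on $K$, we obtain a polarization $\om\in[\om_0]$ that vanishes on $U:=\{q<\eta/2\}$ and equals $\om_0$ off $\{q<\eta\}$. By Theorem~\ref{thm:BJ1}~(iv), $\om$ and $\om_0$ define the same quasi-metric, and hence the same sets of bounded energy.

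Let $g$ be a smooth function on $X\setminus\{p\}$ that equals $\log|z|$ on $K$, and put $\rho_L:=\chi(g+L)-L$. For $L$ large, $\rho_L$ is smooth on $X$, psh on the interior of $K$, and equal to $g$ near $X\setminus U$. There is thus $s_0>0$, independent of $L$, such that $s\rho_L\in\cD_\om$ for $0\le s\le s_0$. On $U$, the measure $(\ddc\rho_L)^n$ has mass $m>0$ independent of $L$, and $|\rho_L+L|\le\eta$ on its support. Splitting the integral
$$
\frac d{ds}\jj(s\rho_L)=\int\rho_L\,(\mu_\om-\MA(s\rho_L))
$$
into the contributions of $U$ and $X\setminus U$, we see that it differs from $mV^{-1}Ls^n$ by at most $Cs$, with $C$ independent of $L$.

Fix $a>0$, define $s_L$ by $mV^{-1}Ls_L^{n+1}=(n+1)a$, and set $\p_L:=s_L\rho_L$. Since $s_L\to0$ as $L\to\infty$, the function $h_L(t):=\jj(t\p_L)$ converges to $at^{n+1}$ in $C^1([0,1])$. The measures $\mu_{L,t}:=\MA(t\p_L)$ therefore satisfy
$$
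\jj(\mu_{L,t})=th_L'(t)-h_L(t)\to na\,t^{n+1},\qquad\delta(\mu_\om,\mu_{L,t})=h_L(t)\to a\,t^{n+1},
$$
while~\eqref{equ:second} gives
$$
\delta(\mu_{L,1},\mu_\om)-\delta(\mu_{L,1},\mu_{L,t})=th_L'(1)-h_L(t)\to a\big((n+1)t-t^{n+1}\big)\ge na\,t.
$$
Letting $t\to0$ shows that no exponent larger than $1/(n+1)$ is possible in Theorem~A~(ii), even with a constant that depends on $X$, $\om$ and $R$. Taking $\f=0$, $\p=t\p_L$ and $\nu=\mu_{L,1}$ shows that the constant $n+1$ in Theorem~\ref{thm:hold}~(i) is optimal as well.
\end{exam}

%
%
\section{A uniform Poincar\'e inequality}\label{sec:Poinc}
We now introduce the Markov property, and combine it with the dilation inequality to prove Theorem~D. We write $f_+:=\max\{f,0\}$.

\subsection{The Markov property}
The following condition is adapted from the theory of Dirichlet forms~\cite{FOT}.

\begin{defi}\label{defi:Markov} A \emph{truncating sequence} for $f\in\cD$ is a sequence $(f_j)$ in $\cD$ that converges uniformly to $f_+$ and satisfies
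$$
\liminf_j\,\langle f_j,f-f_j\rangle_\Theta\ge0
$$
for every positive $(n-1)$-form $\Theta$. We say that the \emph{Markov property} holds if each $f\in\cD$ has a truncating sequence.
\end{defi}
Since $|f|_\Theta^2=|f_j|_\Theta^2+2\langle f_j,f-f_j\rangle_\Theta+|f-f_j|^2_\Theta$, a truncating sequence satisfies
\begin{equation}\label{equ:contract}
\limsup_j|f_j|_\Theta\le|f|_\Theta.
\end{equation}
The Markov property holds in both basic examples.

\subsubsection{The K\"ahler case} Let $X$ be a compact K\"ahler space. Set $f_j:=\chi_j(f)$ with $\chi_j(t):=\frac12(t+\sqrt{t^2+1/j})$. As $0\le\chi_j'\le1$, the Stokes formula gives
$$
\langle f_j,f-f_j\rangle_\Theta=\int\chi_j'(f)\,(1-\chi_j'(f))\,\mathrm{d}f\wedge\mathrm{d^c}f\wedge\Theta\ge0.
$$

\subsubsection{The non-Archimedean case} Let $X$ be a projective Berkovich space, and let first $g$ be the function attached to a vertical Cartier divisor on some model. Write this divisor as $A-B$ with $A,B$ effective vertical Cartier divisors, and blow up the ideal $\cO(-A)+\cO(-B)$. On the new model, $A=C+D_+$ and $B=C+D_-$, where $D_\pm$ are effective vertical Cartier divisors with disjoint supports. The functions attached to $D_\pm$ are nonnegative, with product $0$ and difference $g$, so they are $g_+$ and $g_+-g$.

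Pass to a higher model on which the forms occurring in $\Theta$ are determined. Then $\langle g_+,g-g_+\rangle_\Theta$ is the intersection number $D_+\cdot D_-\cdot\Theta$. It is computed on the support of $D_+$, along which $\cO(D_-)$ is trivial. Hence
$$
g_+\in\cD,\qquad\langle g_+,g-g_+\rangle_\Theta=0,\qquad|g_+|_\Theta\le|g|_\Theta.
$$
By homogeneity this extends to vertical $\Q$-Cartier divisors. An arbitrary $f\in\cD$ is the limit, within a finite dimensional subspace of $\cD$, of functions $g_j$ attached to such divisors. Then $f_j:=(g_j)_+$ converges uniformly to $f_+$, and
$$
|\langle f_j,f-f_j\rangle_\Theta|=|\langle f_j,f-g_j\rangle_\Theta|\le|g_j|_\Theta\,|f-g_j|_\Theta\to0.
$$

\subsection{The Poincar\'e inequality}
For the rest of this section we assume the Markov property, and fix a polarization $\om$ that has the orthogonality property and satisfies $T_\om<\infty$. The next result is a more precise version of Theorem~D.

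\begin{thm}\label{thm:Poinc} Pick $\f\in\cD_\om$ and $f\in\cD$. Let $c$ be a median of $f$ for $\MA(\f)$, so that $\{f>c\}$ and $\{f<c\}$ both have mass at most $1/2$. Then
$$
\int|f-c|\,\big(\MA(\f)+V^{-1}\om\wedge\om_\f^{n-1}\big)\lesssim\pJ(\f)^{1/2}\,\qq_\f(f)^{1/2}.
$$
\end{thm}

The proof uses three lemmas. The first one controls how the equilibrium measure moves under a dilation. Its point is that only the form $\qq_\f$ at the starting point appears.

\begin{lem}\label{lem:move} Pick $\f,\tau\in\cD_\om$ and $\la\ge1$, and set $\f_\la:=\tau+\la(\f-\tau)$. For all $f\in\cD$,
$$
\Big(\int f\,\big(\MA(\f)-\tMA(\f_\la)\big)\Big)^2\le2(n+1)\la^{2n+1}\,\qq_\f(f)\,\jj(\tau,\f).
$$
\end{lem}
\begin{proof} By~\eqref{equ:bounded} there is $\rho\in\cD_\om$ with $\ddc f\in\cZ_{\om_\rho}$. By Lemma~\ref{lem:eq}, both sides are continuous in $\f$ along the segment $[\f,\rho]$. Replacing $\f$ with $(1-\eta)\f+\eta\rho$, $0<\eta\ll1$, we may thus assume $\ddc f\in\cZ_{\om_\f}$. Then $\f+sf\in\cD_\om$ for $|s|$ small, and~\eqref{equ:Taylor} shows that
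\begin{equation}\label{equ:infin}
\lim_{s\to0}s^{-2}\,\tJ(\f,\f+sf)=\tfrac12\qq_\f(f).
\end{equation}

For $r\ge0$ set $\f_r:=\tau+r(\f-\tau)$, $\nu_r:=\tMA(\f_r)$ and $\gamma(r):=\tJ(\tau,\f_r)$. The function $\gamma$ is convex and $C^1$, with
$$
\gamma'(r)=\int(\f-\tau)\,(\nu_0-\nu_r)\ge\gamma'(0)=0.
$$
By~\eqref{equ:dil}, $r^{-n-1}\gamma(r)$ is nonincreasing. It follows that
\begin{equation}\label{equ:B}
(\la-1)\big(\gamma'(\la)-\gamma'(1)\big)\le\la\gamma'(\la)\le(n+1)\gamma(\la)\le(n+1)\la^{n+1}\jj(\tau,\f)=:B.
\end{equation}

Let $1\le r\le r'\le\la$ and $g\in\cD$. Using~\eqref{equ:dil} and then the convexity of $\tJ(\f,\cdot)$, we get
$$
\tJ(\f_r,\f_r+g)\le r^{n+1}\,\tJ(\f,\f+r^{-1}g)\le\la^n\,\tJ(\f,\f+g).
$$
We also have
$$
\tJ(\f_{r'},\f_r)\le\tJ(\f_{r'},\f_r)+\tJ(\f_r,\f_{r'})=(r'-r)\big(\gamma'(r')-\gamma'(r)\big).
$$
By~\eqref{equ:three}, these two bounds imply
$$
\int g\,(\nu_r-\nu_{r'})\le\la^n\,\tJ(\f,\f+g)+(r'-r)\big(\gamma'(r')-\gamma'(r)\big).
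$$
Cut $[1,\la]$ into $N$ intervals of equal length, and add up the corresponding inequalities. In view of~\eqref{equ:B}, the result is
$$
\int g\,(\nu_1-\nu_\la)\le N\la^n\,\tJ(\f,\f+g)+B/N.
$$
Now take $g=af/N$ with $a\in\R$, multiply by $N$, and let $N\to\infty$. By~\eqref{equ:infin},
$$
a\int f\,(\nu_1-\nu_\la)\le\tfrac12a^2\la^n\qq_\f(f)+B.
$$
This holds for all $a\in\R$, so $\big(\int f\,(\nu_1-\nu_\la)\big)^2\le2\la^n\qq_\f(f)B$.
\end{proof}

The second lemma says that the equilibrium measure of the dilated function avoids the region where the center of the dilation has much more mass than $\f$.

\begin{lem}\label{lem:avoid} Pick $\f\in\cD_\om$, $f\in\cD$, and $\nu\in\cM^1_\om$ such that $\nu\ge2\,\MA(\f)$ on $\{f>0\}$. Let $(\tau_i)$ be a maximizing sequence for $\nu$, and set
$$
\la:=(1-2^{-1/n})^{-1},\qquad F_i:=\tau_i+\la(\f-\tau_i).
$$
Then $\int f_+\,\tMA(F_i)\to0$.
\end{lem}
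\begin{proof} Write $\mu:=\MA(\f)$ and $\e_i:=\jj(\nu,\tau_i)^{1/2}$, so that $\e_i\to0$. Fix an index $i$, a number $M\ge1$, and $\chi\in\cD_{\om,<F_i}$ with $\en(\chi)\ge\ten(F_i)-1$. Below, $C$ denotes various constants that may depend on $\f$, $f$ and the whole sequence $(\tau_l)$, but not on $i$, $M$ or $\chi$. Define
$$
\p:=\la^{-1}\chi+2^{-1/n}\tau_i\in\cD_\om,\qquad h:=\f-\p=\la^{-1}(F_i-\chi)>0,\qquad k:=(f-Mh)_+.
$$
Then $0\le k\le f_+\le k+Mh$. Expanding $\om_\p^n$ and dropping the mixed terms gives
\begin{equation}\label{equ:super}
\MA(\p)\ge\la^{-n}\,\MA(\chi)+\tfrac12\,\MA(\tau_i).
\end{equation}
Let $(k_j)$ be a truncating sequence for $f-Mh$.

\smallskip
\emph{Step 1: uniform bounds.} By Theorem~\ref{thm:BJ1}~(ii), $\jj(\tau_l)\le C$ for all $l$. The choice of $\chi$ and~\eqref{equ:dil} yield
$$
\jj(\tau_i,\chi)\le\tJ(\tau_i,F_i)+1\le\la^{n+1}\jj(\tau_i,\f)+1\le C.
$$
By~\eqref{equ:qtri} and convexity, $\jj(\p)\le C$. Hence $|h|_{\Theta(\tau_i,\tau_l)}\le C$ for all $l$, by~\eqref{equ:crude}.

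Next, \eqref{equ:bounded} provides $\rho\in\cD_\om$ with $\pm\ddc f\le C\om_\rho$. If $\Theta=\Theta(\p_1,\p_2)$ with $\p_1,\p_2\in\cD_\om$ arbitrary, the measure $\om_\rho\wedge\Theta$ has mass $n$, and therefore $|f|_\Theta\le C$.

\smallskip
\emph{Step 2: comparison of $\MA(\p)$ and $\mu$.} Put $\Theta:=\Theta(\f,\p)$. By definition of a truncating sequence, $\liminf_j\langle k_j,f-Mh-k_j\rangle_\Theta\ge0$. Using~\eqref{equ:MAdiff}, we infer
\begin{equation}\label{equ:step2}
M\int k\,(\MA(\p)-\mu)=\lim_jM\langle k_j,h\rangle_\Theta\le\limsup_j\,\langle k_j,f-k_j\rangle_\Theta\le\tfrac14|f|_\Theta^2\le C.
\end{equation}

\smallskip
\emph{Step 3: comparison of $\nu$ and $\MA(\tau_i)$.} Put $\Theta':=\Theta(\tau_i,\tau_l)$. By~\eqref{equ:MAdiff}, \eqref{equ:contract}, \eqref{equ:IJ} and Step~1,
\begin{align*}
\int k\,(\MA(\tau_l)-\MA(\tau_i))&=\lim_j\,\langle k_j,\tau_i-\tau_l\rangle_{\Theta'}\\
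&\le|f-Mh|_{\Theta'}\,|\tau_i-\tau_l|_{\Theta'}\le CM\,\jj(\tau_l,\tau_i)^{1/2}.
\end{align*}
As $l\to\infty$, $\MA(\tau_l)\to\nu$ strongly, and we get
\begin{equation}\label{equ:step3}
\int k\,(\nu-\MA(\tau_i))\le CM\e_i.
\end{equation}

\smallskip
\emph{Step 4: conclusion.} By~\eqref{equ:super},
$$
\la^{-n}\int k\,\MA(\chi)\le\int k\,(\MA(\p)-\mu)+\int k\,(\mu-\tfrac12\nu)+\tfrac12\int k\,(\nu-\MA(\tau_i)).
$$
The middle term is nonpositive, because $k\ge0$ vanishes outside $\{f>0\}$. Since $f_+\le k+Mh$, \eqref{equ:step2} and~\eqref{equ:step3} imply
$$
\int f_+\,\MA(\chi)\le C\,(M^{-1}+M\e_i)+M\int(F_i-\chi)\,\MA(\chi).
$$
This is valid for all sufficiently large $\chi$ in the directed set $\cD_{\om,<F_i}$. Taking the limit in $\chi$, and using Lemma~\ref{lem:eq} and~\eqref{equ:ortho}, we obtain
$$
\int f_+\,\tMA(F_i)\le C\,(M^{-1}+M\e_i).
$$
We conclude by letting first $i\to\infty$ and then $M\to\infty$.
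\end{proof}

The submean value property enters the proof of Theorem~\ref{thm:Poinc} only through the third lemma.

\begin{lem}\label{lem:dom} If $\mu\in\cM^1_\om$ and $\nu\in\cM$ satisfy $\nu\le3\mu$, then $\jj(\nu)\lesssim\pJ(\mu)$.
\end{lem}
\begin{proof} Pick $\p\in\cD_\om$ with $\sup\p=0$, so that $\en(\p)\le-\jj(\p)$. For $0<s\le1$, the definition of $\jj(\mu)$ and~\eqref{equ:qtri} give
$$
s\int\p\,(\mu_\om-\mu)\le\jj(s\p)+\jj(\mu)\le C_ns^2\jj(\p)+\jj(\mu),
$$
where we may assume $C_n\ge1$. With $s:=1/(3C_n)$ we get
$$
-\int\p\,\nu\le-3\int\p\,\mu\le3T_\om+\jj(\p)+9C_n\jj(\mu).
$$
Thus $\en(\p)-\int\p\,\nu\le3T_\om+9C_n\jj(\mu)$, and we take the supremum over $\p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Poinc}] We may assume $c=0$. As $f$ can be replaced with $-f$, it is enough to bound the integrals of $f_+$. Set $\mu:=\MA(\f)$, $U:=\{f>0\}$ and
$$
\nu:=\big(2\cdot\mathbf 1_U+1-2\mu(U)\big)\,\mu.
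$$
Since $\mu(U)\le1/2$, this is a probability measure such that $\nu\le3\mu$ on $X$ and $\nu\ge2\mu$ on $U$. By Lemma~\ref{lem:dom} and the quasi-triangle inequality, $\nu\in\cM^1_\om$ and $\jj(\nu,\f)\lesssim\pJ(\f)$.

Let $\tau_i$, $\la$ and $F_i$ be as in Lemma~\ref{lem:avoid}. As $\la$ depends only on $n$, Lemma~\ref{lem:move} gives
$$
\int g\,\big(\mu-\tMA(F_i)\big)\lesssim\qq_\f(g)^{1/2}\,\jj(\tau_i,\f)^{1/2}
$$
for all $g\in\cD$. Letting $g$ run through a truncating sequence for $f$ and using~\eqref{equ:contract}, we get
$$
\int f_+\,\big(\mu-\tMA(F_i)\big)\lesssim\qq_\f(f)^{1/2}\,\jj(\tau_i,\f)^{1/2}.
$$
As $i\to\infty$ we have $\jj(\tau_i,\f)\to\jj(\nu,\f)$, and Lemma~\ref{lem:avoid} yields
$$
\int f_+\,\mu\lesssim\qq_\f(f)^{1/2}\,\pJ(\f)^{1/2}.
$$
Finally, for each $g\in\cD$,
$$
V^{-1}\int g\,\om\wedge\om_\f^{n-1}-\int g\,\mu=V^{-1}\langle g,\f\rangle_{\om_\f^{n-1}}\le\qq_\f(g)^{1/2}\,\qq_\f(\f)^{1/2},
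$$
where $\qq_\f(\f)\lesssim\jj(\f)$ by~\eqref{equ:QJ}. Using a truncating sequence once more, we obtain the required bound for $V^{-1}\int f_+\,\om\wedge\om_\f^{n-1}$.
\end{proof}

\begin{cor}\label{cor:L1} For all $\f,\p\in\cD_\om$ we have
$$
\inf_{c\in\R}\int|\f-\p-c|\,(\MA(\f)+\MA(\p))\lesssim\jj(\f,\p)^{1/2}\max\{\pJ(\f),\pJ(\p)\}^{1/2}.
$$
\end{cor}
\begin{proof} The midpoint $\tau:=\frac12(\f+\p)$ satisfies $\MA(\f)+\MA(\p)\le2^n\MA(\tau)$ and $\jj(\tau)\le\max\{\jj(\f),\jj(\p)\}$. Moreover $\qq_\tau(\f-\p)\lesssim\jj(\f,\p)$, by~\eqref{equ:Taylor}. Now apply Theorem~\ref{thm:Poinc} at $\tau$.
\end{proof}

On a compact K\"ahler manifold, the left-hand side is comparable to the quotient $d_1$-distance $\inf_cd_1(\f,\p+c)$, see~\cite{Dar}.

%
%
\section{Twisted energy and coercivity thresholds}\label{sec:twisted}
We now assume the submean value and Markov properties, and the orthogonality property for every polarization. By~\S\ref{sec:setup}, \S\ref{sec:Poinc} and Appendix~\ref{sec:app}, this covers irreducible compact K\"ahler spaces and irreducible projective Berkovich spaces.

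\subsection{Lipschitz continuity in the measure}
For $\theta\in\cZ$ and $\f\in\cD$, consider the signed measure
$$
\nabla_\theta\MA_\om(\f):=\frac d{dt}\Big|_{t=0}\frac{(\om_\f+t\theta)^n}{V_{\om+t\theta}}=nV_\om^{-1}\Big(\theta\wedge\om_\f^{n-1}-\frac{\int\theta\wedge\om^{n-1}}{V_\om}\,\om_\f^n\Big).
$$
It represents the mixed second derivative of $\en_\om(\f)$ with respect to $\om$ and $\f$, and so governs both parts (i) and (ii) of Theorem~B.

\begin{lem}\label{lem:mixed} For $\theta\in\cZ_\om$, $\f\in\cD_\om$ and $f\in\cD$ we have
$$
\Big|\int f\,\nabla_\theta\MA_\om(\f)\Big|\lesssim\|\theta\|_\om\,\pJ_\om(\f)^{1/2}\,\qq_{\om,\f}(f)^{1/2}.
$$
\end{lem}
\begin{proof} The measure $\nabla_\theta\MA_\om(\f)$ has total mass zero, so we may subtract a median from $f$. Its total variation measure is at most $n\|\theta\|_\om\big(V_\om^{-1}\om\wedge\om_\f^{n-1}+\MA_\om(\f)\big)$, and Theorem~\ref{thm:Poinc} applies.
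\end{proof}

\begin{proof}[Proof of Theorem~B~(i)] By density and continuity, we may assume $\mu=\MA_\om(\f)$ and $\nu=\MA_\om(\p)$. Set $R:=\max\{\pJ_\om(\mu),\pJ_\om(\nu)\}$, $u:=\p-\f$ and $\f_s:=\f+su$. By convexity, $\pJ_\om(\f_s)\lesssim R$ for $0\le s\le1$. The function $(s,t)\mapsto\en_{\om+t\theta}(\f_s)$ is smooth for $t$ near $0$. Exchanging the order of differentiation, we find
$$
\jj_\om^\theta(\nu)-\jj_\om^\theta(\mu)=\nabla_\theta\en_\om(\p)-\nabla_\theta\en_\om(\f)=\int_0^1ds\int u\,\nabla_\theta\MA_\om(\f_s).
$$
By Lemma~\ref{lem:mixed} and~\eqref{equ:IJ}, the absolute value of this is $\lesssim\|\theta\|_\om R^{1/2}\jj_\om(\f,\p)^{1/2}$. We conclude by~\eqref{equ:DJ}.
\end{proof}

\subsection{Lipschitz continuity in the polarization}
The next estimate appears in~\cite[Lemma~4.7]{BJ} with $\e$ in place of $\e^2$. It is the square that makes up for the exponent $1/2$ in $\DD\approx\delta^{1/2}$.

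\begin{lem}\label{lem:square} Suppose $\om\le\om'\le e^\e\om$ with $0\le\e\le2$. For each $\f\in\cD_\om$ we have
$$
\delta_{\om'}\big(\MA_\om(\f),\MA_{\om'}(\f)\big)\lesssim\e^2\,\pJ_\om(\f).
$$
\end{lem}
\begin{proof} Set $\mu:=\MA_\om(\f)$, $\mu':=\MA_{\om'}(\f)$, $R:=\pJ_\om(\f)$ and $\eta:=\om'-\om$. For $0\le s\le1$, the form $\om_s:=\om+s\eta$ is a polarization with $\om\le\om_s\le\om'$. Hence $\|\eta\|_{\om_s}\lesssim\e$, and $\pJ_{\om_s}(\f)\lesssim R$ by Theorem~\ref{thm:BJ2}~(iii). Further, $V_{\om_s}\approx V_{\om'}$, and $(\om'+\ddc\f)^{n-1}-(\om_s+\ddc\f)^{n-1}$ expands into a positive $(n-1)$-form. Thus $\qq_{\om_s,\f}\lesssim\qq_{\om',\f}$. For $f\in\cD$, Lemma~\ref{lem:mixed} now gives
$$
\Big|\int f\,(\mu'-\mu)\Big|=\Big|\int_0^1ds\int f\,\nabla_\eta\MA_{\om_s}(\f)\Big|\lesssim\e\,R^{1/2}\,\qq_{\om',\f}(f)^{1/2}.
$$
We apply this to $f=\p-\f$ with $\p\in\cD_{\om'}$, and use~\eqref{equ:QJ} for $\om'$. This yields
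\begin{align*}
\delta_{\om'}(\mu,\mu')=\jj_{\om'}(\mu,\f)&=\sup_{\p\in\cD_{\om'}}\Big\{\int(\p-\f)\,(\mu'-\mu)-\jj_{\om'}(\f,\p)\Big\}\\
&\le\sup_{y\ge0}\big\{C_n\e R^{1/2}y^{1/2}-y\big\}=\tfrac14C_n^2\e^2R.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~B~(ii) and (iii)] We follow the scheme of~\cite[\S4.2]{BJ}, with the two improved estimates as input. Assume first $\om\le\om'\le e^\e\om$ with $\e\le2$. We claim that
\begin{equation}\label{equ:ordered}
|\jj_\om^\theta(\mu)-\jj_{\om'}^\theta(\mu)|\lesssim\e\,\|\theta\|_\om\,\pJ_\om(\mu).
\end{equation}
By density and continuity, we may take $\mu=\MA_\om(\f)$ with $\f\in\cD_\om$. With $\mu':=\MA_{\om'}(\f)$ we have
$$
\jj_\om^\theta(\mu)-\jj_{\om'}^\theta(\mu)=\big(\nabla_\theta\en_\om(\f)-\nabla_\theta\en_{\om'}(\f)\big)+\big(\jj_{\om'}^\theta(\mu')-\jj_{\om'}^\theta(\mu)\big).
$$
The first term is controlled by Theorem~\ref{thm:BJ2}~(iii). For the second one, note that $\pJ_{\om'}(\mu)$ and $\pJ_{\om'}(\mu')$ are $\lesssim\pJ_\om(\mu)$, by Theorem~\ref{thm:BJ2}~(i) and (iii), and that $\|\theta\|_{\om'}\le\|\theta\|_\om$. Lemma~\ref{lem:square} gives $\DD_{\om'}(\mu,\mu')\lesssim\e\,\pJ_\om(\mu)^{1/2}$, and Theorem~B~(i), applied to $\om'$, proves~\eqref{equ:ordered}.

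In general, let $\e:=\dT(\om,\om')\le1$ and $\om'':=e^{-\e}\om$. Both $\om$ and $\om'$ lie between $\om''$ and $e^{2\e}\om''$. Applying~\eqref{equ:ordered} to the pairs $(\om'',\om)$ and $(\om'',\om')$, and using Theorem~\ref{thm:BJ2}~(i), we get (ii).

Finally, suppose $\|\theta\|_\om\le1/2$. For $0\le t\le1$, the form $\om+t\theta\ge\om/2$ is a polarization, and $\dT(\om,\om+t\theta)\le2\|\theta\|_\om\le1$. By Theorem~\ref{thm:BJ2}~(ii), $t\mapsto\jj_{\om+t\theta}(\mu)$ has derivative $\jj^\theta_{\om+t\theta}(\mu)$. Part (iii) thus follows from (ii) and the mean value theorem.
\end{proof}

\subsection{Lipschitz continuity of coercivity thresholds}
Let $F\colon\cM^1\to\R\cup\{+\infty\}$ be any functional. For a polarization $\om$ and $\theta\in\cZ$, with classes $\alpha$ and $\beta$, set
$$
\sigma_\alpha^\beta(F):=\sup\{s\in\R\mid F+\jj_\om^\theta-s\,\jj_\om\text{ is bounded below on }\cM^1\}.
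$$
By~\cite[\S5.1]{BJ}, this depends only on $(\alpha,\beta)$, and it is either everywhere finite or identically $\pm\infty$.

\begin{thm}\label{thm:thresh} There is $c_n>0$, depending only on $n$, with the following property. If the thresholds of $F$ are finite, $\alpha\in\Pos(X)$ and $\|\alpha'-\alpha\|_\alpha\le c_n$, then
$$
|\sigma_{\alpha'}^{\beta'}(F)-\sigma_\alpha^\beta(F)|\lesssim\big(|\sigma_\alpha^\beta(F)|+\|\beta\|_\alpha\big)\,\|\alpha'-\alpha\|_\alpha+\|\beta'-\beta\|_\alpha
$$
for all $\beta,\beta'\in\HBC(X)$. In particular, $(\alpha,\beta)\mapsto\sigma_\alpha^\beta(F)$ is locally Lipschitz.
\end{thm}
\begin{proof} We first choose good representatives. Set $\beta_1:=\alpha'-\alpha$, $\beta_2:=\beta$, $\beta_3:=\beta'-\beta$, and pick $a_i>\|\beta_i\|_\alpha$ with $a_1\le2c_n$. Let $\eta_i^\pm\in\cZ_+$ represent $a_i\alpha\pm\beta_i$, and put
$$
\om:=\sum_{i=1}^3\frac{\eta_i^++\eta_i^-}{6a_i},\qquad\theta_i:=\frac{\eta_i^+-\eta_i^-}2.
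$$
Then $[\om]=\alpha$, $[\theta_i]=\beta_i$ and $\|\theta_i\|_\om\le3a_i$. If $c_n\le1/12$, then $\om':=\om+\theta_1$ is a polarization in the class $\alpha'$, with $\dT(\om,\om')\le6a_1\le1$. The forms $\theta:=\theta_2$ and $\theta':=\theta_2+\theta_3$ represent $\beta$ and $\beta'$.

Set $b:=a_1a_2+a_3$. By Theorem~B~(ii),~(iii) and Theorem~\ref{thm:BJ2}~(i),~(ii), there is $K\ge1$ depending only on $n$ such that
$$
|\jj_{\om'}-\jj_\om|\le Ka_1\min\{\pJ_\om,\pJ_{\om'}\},\qquad|\jj_{\om'}^{\theta'}-\jj_\om^\theta|\le Kb\min\{\pJ_\om,\pJ_{\om'}\}
$$
on $\cM^1$. Consequently, if $F+\jj_\om^\theta-s\,\jj_\om$ is bounded below, so is
$$
F+\jj_{\om'}^{\theta'}-\big(s-K(a_1|s|+b)\big)\,\jj_{\om'}.
$$
Writing $\sigma:=\sigma_\alpha^\beta(F)$ and $\sigma':=\sigma_{\alpha'}^{\beta'}(F)$, we deduce $\sigma'\ge\sigma-K(a_1|\sigma|+b)$. By symmetry, $\sigma\ge\sigma'-K(a_1|\sigma'|+b)$. Hence
$$
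|\sigma'-\sigma|\le K(a_1|\sigma|+b)+Ka_1|\sigma'-\sigma|.
$$
With $c_n:=1/(12K)$, the last term can be absorbed in the left-hand side, and the estimate follows by letting $a_i\to\|\beta_i\|_\alpha$. It shows in particular that the threshold is locally bounded. On a finite dimensional subspace, the seminorms $\|\cdot\|_\alpha$ are dominated by a fixed norm, locally uniformly in $\alpha\in\Pos(X)$, and this gives the last assertion.
\end{proof}

\subsection{The free energy}
Let $X$ be as in Theorem~C. By definition, $\sigma(X,\alpha)=\sigma_\alpha^\beta(\Ent_\rho)$, where $\beta=[\theta_\rho]$ is the class of $K_X$. The estimate in Theorem~C is therefore the case $\beta'=\beta$ of Theorem~\ref{thm:thresh}. The next example completes the proof of Theorem~C.

\begin{exam} Let $X=E_1\times E_2$ be a product of complex elliptic curves, with the convention $\ddc=\frac i{2\pi}\partial\bar\partial$. For $a,b>0$, let $\alpha_{a,b}$ be the product K\"ahler class of degrees $a$ and $b$ on the two factors. Taking $\rho$ flat, we see that $\sigma(X,\alpha_{a,b})$ is the coercivity threshold of the entropy. It can be computed on K\"ahler potentials, since each $\mu\in\cM^1$ is a strong limit of Monge--Amp\`ere measures of such potentials, with convergence of the entropies~\cite{BDL17}.

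For an ample line bundle $L$, Zhang proved that the latter threshold in the class $c_1(L)$ equals the algebraic $\delta$-invariant $\delta(L)$~\cite[Main Theorem and \S3.2]{Zha24}. Zhuang proved that $\delta(L_1\boxtimes L_2)=\min\{\delta(L_1),\delta(L_2)\}$~\cite[Theorem~1.2]{Zhu}. A line bundle of degree $a>0$ on a smooth curve has $\delta$-invariant $2/a$. Thus
$$
\sigma(X,\alpha_{a,b})=\frac2{\max\{a,b\}}
$$
for integers $a,b>0$, and hence for all real $a,b>0$, by homogeneity and continuity. This function is not differentiable along $a=b$.
\end{exam}

A K\"ahler class $\alpha$ on a compact connected K\"ahler manifold contains a unique constant scalar curvature K\"ahler (cscK) metric iff $\sigma(X,\alpha)>0$. This follows from~\cite{CC,DR,BDL20}, see~\cite[\S5.2]{BJ}. After decreasing $c_n$, Theorem~C thus implies:

\begin{cor}\label{cor:LS} If $\alpha$ contains a unique cscK metric, then so does each class $\alpha'$ with
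$$
\|\alpha'-\alpha\|_\alpha\le c_n\,\frac{\sigma(X,\alpha)}{\sigma(X,\alpha)+\|K_X\|_\alpha}.
$$
\end{cor}

The H\"older estimates of~\cite{BJ} lead to the same statement with the fraction raised to the power $2^n$.

\begin{rmk}\label{rmk:K} Over a trivially valued field, $\sigma(X,\alpha)$ is the divisorial stability threshold of~\cite{nakstab2}, which is therefore locally Lipschitz on the ample cone. For a smooth polarized complex variety, it agrees with the uniform K-stability threshold (normalized by $\jj_\om\circ\MA_\om$) provided the entropy regularization conjecture holds~\cite[\S5.2.2]{BJ}. That conjecture is proved in the recent preprint~\cite[Corollary~A]{Tru}. Granting this, the estimate of Theorem~C is valid for the uniform K-stability threshold of rational ample classes.
\end{rmk}

%
%
\appendix
\section{Orthogonality on compact K\"ahler spaces}\label{sec:app}
In~\cite[Appendix~B]{BJ}, the orthogonality property for a singular K\"ahler space is reduced to a conjecture on the global regularization of $\om$-psh functions; see~\cite{NPSWZ} for recent work on the related extension problem. We note here that the balayage method of Bedford and Taylor~\cite{BT82}, performed on the smooth locus, gives the property directly. It says nothing about the regularization conjecture itself.

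\begin{thm} Every polarization on a compact K\"ahler space has the orthogonality property.
\end{thm}

We use three classical facts from~\cite{BT76,BT82}.
\begin{itemize}
\item[(a)] If $B$ is a ball in $\mathbb C^n$ and $g\in C^0(\partial B)$, there is a psh function $w\in C^0(\bar B)$ with $w=g$ on $\partial B$ and $(\ddc w)^n=0$. It dominates every psh function in $C^0(\bar B)$ that is at most $g$ on $\partial B$.
\item[(b)] If locally bounded psh functions $v_j$ increase almost everywhere to a locally bounded psh function $v$, then $(\ddc v_j)^n\to(\ddc v)^n$ and $v_j(\ddc v_j)^n\to v(\ddc v)^n$ weakly.
\item[(c)] For $v$ psh and locally bounded, $(\ddc v)^n$ does not charge pluripolar sets.
\end{itemize}

\begin{proof} As the property only depends on $[\om]$, we may take $\om$ to be a K\"ahler form. Fix $f\in\cD$. The set $\cD_{\om,<f}$ is directed, as one sees using regularized maxima. Denote by $u$ its pointwise supremum.

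Suppose that~\eqref{equ:ortho} fails. For some $\e>0$, the functions $\f$ with $\int(f-\f)\,\MA(\f)\ge\e$ then form a cofinal subset of $\cD_{\om,<f}$. Since $X$ is second countable, $u$ is the supremum of a countable subfamily of $\cD_{\om,<f}$. We can therefore find an increasing sequence $(\f_j)$ in the cofinal subset that converges pointwise to $u$.

Let $U$ be the open set where $X$ is smooth of dimension $n$. On $U$, the usc regularization $u^\star$ is a bounded $\om$-psh function, with $u^\star\le f$ and $u^\star=u$ almost everywhere. We claim that
\begin{equation}\label{equ:balayage}
(\om+\ddc u^\star)^n=0\quad\text{on }U\cap\{u^\star<f\}.
\end{equation}
Each point of this set is the center of a coordinate ball $B\Subset U$ such that $\om=\ddc q$ near $\bar B$ and
$$
\sup_{\bar B}(u^\star+q)<\inf_{\bar B}(f+q).
$$
Let $w_j$ be given by (a) for the boundary values $\f_j+q$. The sequence $(w_j)$ is increasing, and $\f_j+q\le w_j<f+q$ on $\bar B$, by the maximum principle.

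Given $\eta>0$, a dilation followed by a convolution produces a smooth psh function $w'$ near $\bar B$ with $w_j-2\eta\le w'\le w_j-\eta$ on $\bar B$. Consider a regularized maximum of $\f_j$ and $w'-q$, with a sufficiently small parameter. It is smooth, $\om$-psh and less than $f$ on $\bar B$, and it equals $\f_j$ near $\partial B$. Extended by $\f_j$, it defines an element of $\cD_{\om,<f}$. Hence $w_j-2\eta\le u+q$ on $B$. Letting $\eta\to0$, we get $\f_j+q\le w_j\le u+q$. Thus $w_j$ increases almost everywhere to $u^\star+q$, and~\eqref{equ:balayage} follows from (b).

Now let $\pi\colon Y\to X$ be a resolution of singularities of the union of the $n$-dimensional components of $X$, which is an isomorphism over $U$. The functions $\pi^\star\f_j$ increase almost everywhere to a bounded $\pi^\star\om$-psh function $v$, equal to $\pi^\star u^\star$ over $U$. As $Y$ is compact, (b) yields
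$$
\int_X(f-\f_j)\,\om_{\f_j}^n\longrightarrow\int_Y(\pi^\star f-v)\,(\pi^\star\om+\ddc v)^n.
$$
The integral over $\pi^{-1}(U)$ vanishes by~\eqref{equ:balayage}, and the integral over its complement vanishes by (c). This contradicts the choice of the $\f_j$.
\end{proof}

%
%
\end{document}
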